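\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Nk}{\hat N^{(k)}}

\title{A Short Proof of the Non-Degenerate Slowdown Limit\\ for Join-the-Shortest-Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the diffusion limit, due to Gupta and Walton, for Join-the-Shortest-Queue (JSQ) with many servers and fixed spare capacity. The drift of the limit is singular and arises by averaging the rapidly fluctuating number of idle servers. We obtain the averaging, and the state space collapse that goes with it, from one second moment estimate applied twice. A deterministic comparison of paths then gives convergence. The proof needs no excursion analysis, no coupling with auxiliary queues and no localization at the singularity. With one further estimate it also covers the Idle-One-First policy.

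\medskip\noindent\emph{Key words:} Non-Degenerate Slowdown, Join-the-Shortest-Queue, diffusion limit, stochastic averaging
\end{abstract}

\section{Introduction}\label{sec:intro}

We study $k$ parallel queues fed by a dispatcher that follows the Join-the-Shortest-Queue (JSQ) rule. Each server works at rate $\mu$ and jobs arrive at rate $(k-\alpha)\mu$, so the spare capacity amounts to $\alpha$ servers however large $k$ is. This is the \emph{Non-Degenerate Slowdown} (NDS) regime of \citet{Atar}. \citet{GW} proved that, as $k\to\infty$, the number of jobs per server converges to a one-dimensional diffusion with an explicit stationary law. Their theorem measures the capacity that JSQ loses by leaving servers idle while jobs wait elsewhere.

The statement is simple but its proof is long, with some twenty lemmas in the arXiv version. There are three difficulties. The queues must be shown to stay nearly balanced. The number of idle servers must be replaced by its local equilibrium mean. Finally, that mean blows up as the number of jobs per server approaches one.

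In this paper we prove the same theorem under the same hypotheses, using only textbook results. Our contributions are as follows.

\begin{enumerate}
\item \emph{We derive the averaging from an exact identity.} Let $I$ count the idle servers. Dynkin's formula for $I(I+1)/2$ gives the required averaging in a form that has no denominator and holds in every state. It replaces the comparison of each idleness excursion with two $M/M/1$ queues.

\item \emph{We derive state space collapse from the same estimate.} The second moment bound that controls $I$ (Lemma~\ref{lem:drift}) also controls the imbalance between queues.

\item \emph{We handle the singularity by monotonicity.} The drift of the limit is non-increasing, so the prelimit path can be compared directly with the limit path (Lemma~\ref{lem:compare}). We do not stop either process near the singularity, and we need neither Gronwall's inequality nor a tightness argument for the number of jobs.
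\end{enumerate}

\subsection{Outline}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:main} states the theorem and explains the idea of the proof. Section~\ref{sec:I1F} treats Idle-One-First, and Section~\ref{sec:conc} concludes. The complete proof of the theorem is Appendix~\ref{app:proof}. Appendix~\ref{app:I1F} contains the extra step for Idle-One-First, and Appendix~\ref{app:aux} states the standard results that we use.

\section{Parallel Server Model}\label{sec:model}

There are $k$ servers, each with its own unbounded queue. Arrivals form a Poisson process, and service times are independent and exponential with rate $\mu$. A job is sent to a server when it arrives and stays there until it is completed. We write $q_i(t)$ for the number of jobs at server $i$, including any job in service, and $N^{(k)}(t)=\sum_i q_i(t)$.

\subsection{Policies}
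\begin{description}
\item[Join-the-Shortest-Queue (JSQ)] sends each job to a server that minimizes $q_i$, choosing at random among the minimizers.
\item[Idle-One-First (I1F)] acts as JSQ when $\min_i q_i\le 1$. Otherwise it chooses uniformly among all $k$ servers.
\end{description}

\subsection{Non-Degenerate Slowdown Regime}
Fix $\alpha,\mu>0$. For $k>\alpha$ the arrival rate is $\lambda^{(k)}=(k-\alpha)\mu$, and the scaled number of jobs is
\[
\Nk(t)=\frac{N^{(k)}(kt)}{k}.
\]
The initial state is independent of future arrivals, services and routing choices. As in \citet{GW}, we assume that
\begin{equation}\label{eq:init}
\max_i q_i(0)-\min_i q_i(0)\le 1,\qquad \Nk(0)\Rightarrow \hat N(0),\qquad \bP(\hat N(0)>1)=1 .
\end{equation}
For processes, $\Rightarrow$ denotes weak convergence in the topology of uniform convergence on compact time intervals.

\section{Literature Review}\label{sec:lit}

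\subsubsection*{Parallel Server Models.}
The optimality of JSQ for exponential servers goes back to \citet{Winston}. In the Halfin--Whitt regime, where spare capacity is of order $\sqrt k$, \citet{EG} found the diffusion limit of JSQ and \citet{Braverman} proved convergence of the stationary laws. \citet{ZBM} treat the window between that regime and NDS. Their limit is a Bessel process with drift, and their proof of process convergence follows the broad approach of Gupta and Walton.

\subsubsection*{Drift Methods and Time-Scale Separation.}
The tools we use are classical. Bounding a queue through the drift of a quadratic is the idea behind the inequality of \citet{Kingman}. \citet{ES} developed drift conditions into a general method for state space collapse, and \citet{LY} use drift arguments for many-server load balancing in steady state. Averaging a fast process by applying the generator to functions of that process is the method of \citet{Kurtz} and \citet{HK}. Proving a limit theorem through continuity of an integral equation in its driving path is surveyed by \citet{PTW}. The last-crossing arguments in Lemmas~\ref{lem:drift} and~\ref{lem:compare} are of the kind familiar from one-dimensional reflection.

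\subsubsection*{Non-Degenerate Slowdown.}
Theorem~\ref{thm:main} and the I1F policy are due to \citet{GW}. We keep their division of the problem into a Brownian term, a state space collapse and an averaging step. We also borrow three of their elementary observations, each verified below: the counting identity \eqref{eq:count}, the downward drift of the quantity $V$, and the bound on the longest queue by the running maximum of the average queue.

The closest later work is that of \citet{You}, who proves stationary limits, process limits and limit interchange for a wide class of policies that includes JSQ and I1F. That paper uses a stationary balance for idleness, together with estimates on occupancy errors weighted by $I+1$. This weight and the function $\min(x-1,1)$ both appear in our proof too. The process limits in \citet[Section~2.2]{You} assume that the initial law is at most a fixed multiple of the stationary law. This excludes deterministic initial states, whose stationary probabilities tend to zero, so those results do not contain Theorem~\ref{thm:main}. Our argument uses no stationary estimates and no idleness-weighted occupancy estimates.

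\section{Join-the-Shortest-Queue in the Non-Degenerate Slowdown Regime}\label{sec:main}

\begin{theorem}[Gupta and Walton]\label{thm:main}
Assume \eqref{eq:init}. Under JSQ, $\Nk\Rightarrow\hat N$, where $\hat N$ is the pathwise unique solution of
\begin{equation}\label{eq:sde}
d\hat N(t)=\mu\Big[\frac{(2-\hat N(t))_+}{\hat N(t)-1}-\alpha\Big]dt+\sqrt{2\mu}\,dB(t)
\end{equation}
and $B$ is a standard Brownian motion independent of $\hat N(0)$. The solution stays in $(1,\infty)$. It has a unique stationary distribution, whose density is
\begin{equation}\label{eq:density}
p(n)=\begin{cases} C\,(n-1)\,e^{-(1+\alpha)(n-2)}, & 1<n\le 2,\\ C\,e^{-\alpha(n-2)}, & n\ge 2,\end{cases}
\qquad
C=\Big[\frac{1}{\alpha(1+\alpha)^2}+\frac{e^{1+\alpha}}{(1+\alpha)^2}\Big]^{-1},
\end{equation}
and whose mean is
\begin{equation}\label{eq:mean}
1+C\Big[\frac{\alpha^2+4\alpha+1}{\alpha^2(1+\alpha)^3}+\frac{2e^{1+\alpha}}{(1+\alpha)^3}\Big].
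\end{equation}
\end{theorem}

\subsection{Heuristic Derivation of Theorem~\ref{thm:main}}
This subsection is motivation and is not used in the proof. Take $\mu=1$. The drift of $\Nk$ is $I-\alpha$, where $I$ is the number of idle servers. Let $1-H$ be the fraction of servers that hold exactly one job. If $H$ were frozen, $I$ would be close to an $M/M/1$ queue with load $1-H$, and so
\begin{equation}\label{eq:heur1}
I+1 \text{ would have time average } 1/H .
\end{equation}
If the queues are balanced then $H\approx\min(\Nk-1,1)$, and this gives the drift in \eqref{eq:sde}.

A direct proof of \eqref{eq:heur1} has to justify freezing $H$ and has to keep $H$ away from zero. We prove instead that
\begin{equation}\label{eq:heur2}
H\,(I+1) \text{ has time average } 1 .
\end{equation}
This needs neither step, because the drift of $I(I+1)/2$ is exactly $k[1-H(I+1)]+\alpha I$. The division comes only at the end. There we divide by $\min(\hat N-1,1)$ evaluated along the \emph{limit} path, which is a single positive continuous function that does not depend on $k$.

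\section{Idle-One-First in NDS}\label{sec:I1F}

Gupta and Walton argued informally, with support from simulation, that I1F has the same limit as JSQ. \citet{You} proved this for initial laws dominated by stationarity. Our proof of Theorem~\ref{thm:main} uses only three properties of JSQ:
\begin{itemize}
\item an arrival goes to an idle server if there is one;
\item an arrival goes to a server with at most one job if there is one;
\item with high probability, no queue exceeds $k^{4/5}$ on the time interval considered.
\end{itemize}
I1F has the first two by definition, and we check the third in Appendix~\ref{app:I1F}. This gives the limit from a balanced start.

\begin{corollary}\label{cor:I1F}
Theorem~\ref{thm:main} holds with I1F in place of JSQ.
\end{corollary}

\section{Conclusion}\label{sec:conc}

The NDS limit of JSQ follows from the drifts of two quadratic functions and the monotonicity of the limiting drift. The averaging step, Proposition~\ref{prop:avg}, holds for every Markov policy that gives priority to idle servers. The policy matters only through the fraction of servers with one job. For other rules, such as Idle-Queue-First, one would need a substitute for Proposition~\ref{prop:ssc}, which we do not provide. Convergence of the stationary laws of the finite systems is not part of Theorem~\ref{thm:main}; for this see \citet{You}.

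\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\subsection{Additional Notation}

We take $\mu=1$, since the general case follows by the time change $t\mapsto\mu t$. By \eqref{eq:init}, $\bP(N^{(k)}(0)<k)\to0$. On that event we replace the initial state by one job at each server, which does not affect weak limits. Since the initial state is balanced, no server is then idle at time $0$.

Fix $T>0$. We write $\|\cdot\|$ for the supremum norm on $[0,T]$, and $K$ for constants that depend only on $\alpha$ and $T$. We build the chain $q=(q_1,\dots,q_k)$ from a Poisson arrival process $A$ of rate $\lambda=k-\alpha$ and unit rate Poisson clocks $D_1,\dots,D_k$. These are independent of each other and of $q(0)$. A ring of $D_i$ removes a job from server $i$ if it has one. The total transition rate is at most $2k$.

Let $I$, $M_1$ and $M_{\ge3}$ count the servers with no jobs, one job and at least three jobs, respectively. Put
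\[
V=\sum_i(2-q_i)_+=2I+M_1,\qquad W=\sum_i(q_i-2)_+,\qquad Z=\min(V,W).
\]
Then
\begin{equation}\label{eq:count}
V-W=2k-N^{(k)} .
\end{equation}
Our assumptions on the initial state give $I(0)=Z(0)=0$. On the diffusion time scale, define
\[
H_k(t)=1-\frac{M_1(kt)}{k},\qquad J_k(t)=1+I(kt),\qquad w_k(t)=\Nk(t)-\int_0^tJ_k(s)\,ds .
\]
Finally, let $h(x)=\min(x-1,1)=1-(2-x)_+$ for $x\in\mathbb R$.

\subsection{Outline of the Proof}

For $x>1$ we have $(2-x)_+/(x-1)=1/h(x)-1$. Hence \eqref{eq:sde} can be written as
\begin{equation}\label{eq:int}
\hat N(t)=w(t)+\int_0^t\frac{ds}{h(\hat N(s))},\qquad\text{where}\quad w(t)=\hat N(0)-(1+\alpha)t+\sqrt2\,B(t).
\end{equation}
By definition, $\Nk(t)=w_k(t)+\int_0^tJ_k\,ds$. We show that
\[
w_k\Rightarrow w,\qquad \|H_k-h(\Nk)\|\to0,\qquad \sup_{t\le T}\Big|\int_0^tH_kJ_k\,ds-t\Big|\to0,
\]
the last two in probability. These are Propositions~\ref{prop:bm}, \ref{prop:ssc} and~\ref{prop:avg}, and all three rest on Lemma~\ref{lem:drift}. Lemma~\ref{lem:compare} shows that together they force $\Nk$ to converge to the solution of \eqref{eq:int}.

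\subsection{A Quadratic Drift Bound}

\begin{lemma}\label{lem:drift}
Let $Y$ be a function of the state, with values in $\{0,\dots,2k\}$, that changes by at most one in each transition. Suppose that $Y(0)=0$. Let $u$ and $d$ be the total rates of the transitions that raise and lower $Y$, and define $\cM$ by
\begin{equation}\label{eq:dynkin}
\tfrac12Y(t)\big(Y(t)+1\big)=\int_0^t\big[u+(u-d)Y\big]\,ds+\cM(t).
\end{equation}
Let $1\le r\le k$ and let $\tau\le kT$ be a stopping time. Suppose that
\[
u-d\le\alpha-Y/r\qquad\text{whenever } t<\tau \text{ and } Y(t)\ge1 .
\]
Then
\[
\bE\int_0^\tau Y^2\,ds\le Krk^2,\qquad \bE\sup_{t\le\tau}|\cM(t)|\le K\sqrt{rk^3},\qquad \bE\sup_{t\le\tau}Y(t)^2\le K\sqrt{rk^3}.
\]
\end{lemma}

\begin{proof}
The function $F=Y(Y+1)/2$ gains $Y+1$ when $Y$ rises and loses $Y$ when $Y$ falls. So \eqref{eq:dynkin} is Dynkin's formula and $\cM$ is a martingale. Put $c=2+2\alpha$. Since $u\le2k$ and $Y\le2k$, before time $\tau$ we have
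\begin{equation}\label{eq:driftbound}
u+(u-d)Y\le ck-Y^2/r .
\end{equation}
Taking expectations in \eqref{eq:dynkin} at time $\tau$ and using $F\ge0$ gives the first bound.

The jumps of $F$ have size at most $Y+1$ and total rate at most $2k$. Therefore
\[
\bE\,\cM(\tau)^2\le2k\,\bE\int_0^\tau(Y+1)^2\,ds\le Krk^3,
\]
and Doob's inequality gives the second bound.

For the third, suppose that $t\le\tau$ and $Y(t)^2>crk$. Let $s\le t$ be the last time at which $Y^2$ jumped from $[0,crk]$ to above $crk$. By \eqref{eq:driftbound} the integrand in \eqref{eq:dynkin} is negative on $[s,t)$, so $F(t)\le F(s-)+\cM(t)-\cM(s-)$. As $Y^2/2\le F\le Y^2$, we conclude that
\[
\sup_{t\le\tau}Y(t)^2\le2crk+4\sup_{t\le\tau}|\cM(t)| .
\]
Now take expectations and use $rk\le\sqrt{rk^3}$.
\end{proof}

\subsection{Idleness Bounds and the Brownian Term}

The number of idle servers rises at rate $u=M_1\le k-I$. When $I\ge1$ it falls at rate $d=k-\alpha$, so $u-d\le\alpha-I$. Thus Lemma~\ref{lem:drift} applies with $Y=I$, $r=1$ and $\tau=kT$. Write $\cM_I$ for the corresponding martingale. The lemma, with the Cauchy--Schwarz inequality for the first term, gives
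\begin{equation}\label{eq:idle}
\bE\int_0^{kT}I\,ds+\bE\sup_{t\le kT}|\cM_I(t)|+\bE\sup_{t\le kT}I(t)^2\le Kk^{3/2}.
\end{equation}

\begin{proposition}\label{prop:bm}
$w_k\Rightarrow w$ on $[0,T]$, with $B$ independent of $\hat N(0)$.
\end{proposition}

\begin{proof}
Let $D=\sum_iD_i$, and let $L(t)$ count the rings at idle servers up to time $t$. Then $N^{(k)}=N^{(k)}(0)+A-D+L$, and so
\[
w_k(t)=\Nk(0)-t+\frac{A(kt)-D(kt)}{k}+\frac1k\Big[L(kt)-\int_0^{kt}I\,ds\Big].
\]
The processes $A$ and $D$ are Poisson with rates $k-\alpha$ and $k$, and they are independent of each other and of $\Nk(0)$. By Donsker's theorem the third term converges weakly to $\sqrt2B(t)-\alpha t$, jointly with $\Nk(0)$ and with independent limits. The square bracket is a martingale whose second moment at $t=T$ is $\bE\int_0^{kT}I\,ds\le Kk^{3/2}$. By Doob's inequality the last term tends to zero in probability, uniformly on $[0,T]$.
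\end{proof}

\subsection{State Space Collapse}

\begin{lemma}\label{lem:max}
With probability tending to one, no queue exceeds $k^{4/5}$ during $[0,kT]$.
\end{lemma}

\begin{proof}
The initial state is balanced, and each arrival joins a queue that is no longer than the average. So every queue length during $[0,kT]$ is at most
\[
1+\|\Nk\|\le1+\|w_k\|+T+\frac1k\int_0^{kT}I\,ds .
\]
Here $\|w_k\|$ is tight by Proposition~\ref{prop:bm}, and the last term has mean at most $K\sqrt k$ by \eqref{eq:idle}. Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:ssc}
$\|H_k-h(\Nk)\|\to0$ in probability.
\end{proposition}

\begin{proof}
By \eqref{eq:count}, $(2k-N^{(k)})_+=V-Z=2I+M_1-Z$. Hence
\[
H_k(t)-h(\Nk(t))=\frac{2I(kt)-Z(kt)}{k}.
\]
In view of \eqref{eq:idle}, it remains to show that $\sup_{t\le kT}Z(t)/k\to0$ in probability.

We apply Lemma~\ref{lem:drift} with $Y=Z$ and $r=k^{4/5}$. Let $\tau$ be the minimum of $kT$ and the first time that some queue exceeds $r$. Each transition changes one of $V$ and $W$ by one and leaves the other fixed. So $Z$ changes by at most one, and also $0\le Z\le V\le2k$.

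Suppose that $Z\ge1$. Then $V\ge1$, so an arrival joins a queue with at most one job and lowers $V$. A departure raises $V$ if it is from a queue with one or two jobs, and lowers $W$ otherwise. The drifts of $V$ and $W$ are therefore
\[
(k-I-M_{\ge3})-(k-\alpha)\qquad\text{and}\qquad-M_{\ge3},
\]
and both are at most $\alpha-M_{\ge3}$. The function $Z$ is bounded above by $V$ and by $W$ in every state, and equals one of them in the current state. So its drift $u-d$ is also at most $\alpha-M_{\ge3}$. Before time $\tau$ we have $Z\le W\le rM_{\ge3}$, whence $u-d\le\alpha-Z/r$.

Lemma~\ref{lem:drift} now gives $\bE\sup_{t\le\tau}Z(t)^2\le Kk^{19/10}=o(k^2)$, and $\bP(\tau=kT)\to1$ by Lemma~\ref{lem:max}.
\end{proof}

\subsection{Timescale Separation}

\begin{proposition}\label{prop:avg}
$\displaystyle\bE\sup_{t\le T}\Big|\int_0^tH_kJ_k\,ds-t\Big|\le Kk^{-1/2}$.
\end{proposition}

\begin{proof}
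For $Y=I$, the integrand in \eqref{eq:dynkin} is
\[
M_1(I+1)-(k-\alpha)I=k-(k-M_1)(I+1)+\alpha I .
\]
Evaluating \eqref{eq:dynkin} at time $kt$ and dividing by $k^2$ gives
\[
\int_0^tH_kJ_k\,ds-t=\frac1{k^2}\Big[\alpha\int_0^{kt}I\,ds+\cM_I(kt)-\tfrac12I(kt)\big(I(kt)+1\big)\Big].
\]
Now apply \eqref{eq:idle}.
\end{proof}

\subsection{Properties of the Limit Equation}

The next lemma is deterministic.

\begin{lemma}\label{lem:compare}
Let $w$ and $x$ be continuous on $[0,T]$, with $x>1$ and $x(t)=w(t)+\int_0^tds/h(x(s))$. For each $k$, let $w_k$, $H_k\ge0$ and $J_k\ge0$ be bounded measurable functions, and put $x_k(t)=w_k(t)+\int_0^tJ_k\,ds$. If
\[
\|w_k-w\|\to0,\qquad\|H_k-h(x_k)\|\to0,\qquad\sup_{t\le T}\Big|\int_0^tH_kJ_k\,ds-t\Big|\to0,
\]
then $\|x_k-x\|\to0$.
\end{lemma}

\begin{proof}
The function $g=1/h(x)$ is positive and continuous on $[0,T]$. Put
\[
\varepsilon_k=\|w_k-w\|,\qquad\delta_k=\|g\|\,\|H_k-h(x_k)\|,\qquad\eta_k=\sup_{0\le s\le t\le T}\Big|\int_s^tg\,(H_kJ_k-1)\Big| .
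\]
The first two tend to zero by hypothesis. So does $\eta_k$. Indeed, if $g$ were a step function this would follow at once from the third hypothesis. We may approximate $g$ uniformly by step functions, because $\int_0^T|H_kJ_k-1|\le\int_0^TH_kJ_k+T$ stays bounded as $k\to\infty$. Take $k$ so large that $\delta_k\le1/2$.

Let $\Delta(t)=\int_0^t(J_k-g)$. This function is continuous, $\Delta(0)=0$, and $x_k-x=w_k-w+\Delta$.

Suppose that $\Delta(t)>\varepsilon_k$, and let $s$ be the last time before $t$ with $\Delta(s)=\varepsilon_k$. On $[s,t]$ we have $x_k\ge x$. Since $h$ is non-decreasing, $gH_k\ge g\,h(x_k)-\delta_k\ge1-\delta_k$ there. Hence
\[
(1-\delta_k)\int_s^tJ_k\le\int_s^tgH_kJ_k\le\int_s^tg+\eta_k ,
\]
which gives $\Delta(t)-\Delta(s)\le2(\eta_k+\delta_kT\|g\|)$.

Suppose instead that $\Delta(t)<-\varepsilon_k$, and let $s$ be the last time before $t$ with $\Delta(s)=-\varepsilon_k$. On $[s,t]$ we have $x_k\le x$, so $gH_k\le1+\delta_k$. Hence
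\[
(1+\delta_k)\int_s^tJ_k\ge\int_s^tgH_kJ_k\ge\int_s^tg-\eta_k ,
\]
which gives $\Delta(t)-\Delta(s)\ge-(\eta_k+\delta_kT\|g\|)$.

Together these show that $\|x_k-x\|\le\varepsilon_k+\|\Delta\|\le2(\varepsilon_k+\eta_k+\delta_kT\|g\|)\to0$.
\end{proof}

\begin{proposition}\label{prop:sde}
Equation \eqref{eq:sde} has a pathwise unique strong solution, which stays in $(1,\infty)$ for all time. Its unique stationary distribution has density \eqref{eq:density} and mean \eqref{eq:mean}.
\end{proposition}

\begin{proof}
The drift $b=1/h-1-\alpha$ is locally Lipschitz on $(1,\infty)$, and the function $p$ in \eqref{eq:density} satisfies $p'=bp$. It vanishes linearly at $1$ and decays exponentially at infinity, so $1/p$ is not integrable at either end. By (S4) in Appendix~\ref{app:aux}, it only remains to compute the mass and the mean of $p$. With $\beta=1+\alpha$,
\begin{align*}
\frac1C\int_1^\infty p(n)\,dn&=\frac{e^\beta-1-\beta}{\beta^2}+\frac1\alpha=\frac{e^\beta}{\beta^2}+\frac1{\alpha\beta^2},\\
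\frac1C\int_1^\infty(n-1)\,p(n)\,dn&=\frac{2e^\beta-2-2\beta-\beta^2}{\beta^3}+\frac{\beta}{\alpha^2}=\frac{2e^\beta}{\beta^3}+\frac{\alpha^2+4\alpha+1}{\alpha^2\beta^3}.
\end{align*}
The first line shows that $p$ has mass one, and the second gives \eqref{eq:mean}.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:bm}, \ref{prop:ssc} and~\ref{prop:avg},
\[
\Big(w_k,\ \|H_k-h(\Nk)\|,\ \sup_{t\le T}\Big|\int_0^tH_kJ_k\,ds-t\Big|\Big)\Rightarrow(w,0,0).
\]
By Skorokhod's representation (S3), we may realize $w$ and all the queueing systems on one probability space so that this convergence is almost sure. Since $w$ is continuous, $\|w_k-w\|\to0$ almost surely. The path $w$ determines $\hat N(0)$ and $B$. Let $\hat N$ be the corresponding strong solution from Proposition~\ref{prop:sde}. It is continuous, exceeds $1$ and satisfies \eqref{eq:int}.

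Lemma~\ref{lem:compare}, with $x=\hat N$ and $x_k=\Nk$, now gives $\|\Nk-\hat N\|\to0$ almost surely. As $T$ was arbitrary, $\Nk\Rightarrow\hat N$. The remaining assertions are Proposition~\ref{prop:sde}.
\end{proof}

\section{Proof of Corollary~\ref{cor:I1F}}\label{app:I1F}

Apart from the proof of Lemma~\ref{lem:max}, Appendix~\ref{app:proof} applies to I1F unchanged. So we need only prove that lemma for I1F.

Give each arrival an independent uniform label in $\{1,\dots,k\}$, and route it by this label when all queues have at least two jobs. Let $A_i$ count the arrivals with label $i$. This is a Poisson process of rate $\lambda/k<1$. While $q_i\ge2$, server $i$ receives only jobs labelled $i$ and loses a job at every ring of $D_i$. The process $A_i-D_i$ has negative drift, so its increments are at most those of the martingale $S_i=A_i-D_i-\bE[A_i-D_i]$. If $q_i(t)\ge2$, we look back to the start of the current period with $q_i\ge2$. This gives, for all $t\le kT$,
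\[
q_i(t)\le\max(q_i(0),2)+2\sup_{s\le kT}|S_i(s)| .
\]
The initial queue lengths are at most $1+\Nk(0)$, which is tight. Also $\bE S_i(kT)^4=3v^2+v$, where $v\le2kT$ is the variance of $S_i(kT)$. Doob's inequality and a union bound give
\[
\bP\Big(\max_i\sup_{s\le kT}|S_i(s)|>\tfrac14k^{4/5}\Big)\le k\cdot\frac{Kk^2}{k^{16/5}}\to0 .
\]
This proves Lemma~\ref{lem:max} for I1F, and hence the corollary. \qed

\section{Auxiliary Results}\label{app:aux}

Besides Doob's maximal inequalities, we have used the following standard facts.

\begin{description}
\item[(S1) Dynkin's formula.] Let $q$ be a Markov chain on a countable set, with jump rates $R(q,q')$ and bounded total rate, and let $f$ be bounded. Then
\[
\cM(t)=f(q(t))-f(q(0))-\int_0^t\sum_{q'}R(q(s),q')\big[f(q')-f(q(s))\big]\,ds
\]
is a martingale. For a bounded stopping time $\tau$,
\[
\bE\,\cM(\tau)^2=\bE\int_0^\tau\sum_{q'}R(q(s),q')\big[f(q')-f(q(s))\big]^2ds .
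\]
Similarly, if a counting process $L$ has bounded intensity $\ell$, then $L(t)-\int_0^t\ell\,ds$ is a martingale with second moment $\bE\int_0^t\ell\,ds$. See \citet[Chapter~4]{EK} and \citet{PTW}.

\item[(S2) Donsker's theorem.] If $\Pi$ is a unit rate Poisson process, then $n^{-1/2}(\Pi(nt)-nt)$ converges weakly to a standard Brownian motion as $n\to\infty$. See \citet{PTW}.

\item[(S3) Skorokhod's representation.] Let $\xi_k$ be random elements of Polish spaces and let $f_k$ be measurable maps into a common Polish space, with $f_k(\xi_k)\Rightarrow\zeta$. Then there are copies of the $\xi_k$ and of $\zeta$ on one probability space for which $f_k(\xi_k)\to\zeta$ almost surely. This is the usual theorem, followed by sampling $\xi_k$ from its conditional law given $f_k(\xi_k)$; see \citet[Chapters~4 and~6]{Kallenberg}. We apply it with the Skorokhod topology on paths, in which convergence to a continuous limit is uniform.

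\item[(S4) One-dimensional diffusions.] Let $b$ be locally Lipschitz on $(1,\infty)$, and let $p>0$ satisfy $p'=bp$. The equation $dX=b(X)\,dt+\sqrt2\,dB$ has scale density $1/p$ and speed density proportional to $p$. Suppose that $\int_1^2dn/p(n)=\int_2^\infty dn/p(n)=\infty$. Then, for any initial value in $(1,\infty)$ independent of $B$, the equation has a pathwise unique strong solution, and this solution never leaves $(1,\infty)$. See \citet[Section~5.2 and Proposition~5.5.22]{KS}. If also $\int_1^\infty p(n)\,dn=1$, then $p$ is the density of the unique stationary distribution. See \citet[Chapter~23]{Kallenberg}.
\end{description}

\end{document}
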